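\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}
\def\Qbar{\overline{\mathbb Q}}
\def\Fun{{\F_1}}\def\Funsq{{\F_{1^2}}}
\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cP{\mathcal P}\def\cL{\mathcal L}
\def\cU{\mathcal U}\def\cR{\mathcal R}\def\cZ{\mathcal Z}\def\cT{\mathcal T}
\def\fp{\mathfrak p}
\def\rk{{\textup{rk}}}\def\inv{{\textup{inv}}}
\def\TSch{\textup{Sch}_\cT}
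\newcommand{\tinymat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}

\title{\bf Tits-Weyl models of smooth affine group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the affine smooth group schemes of finite type over $\Z$ that have a Tits-Weyl model in the sense of Lorscheid. They are those with a maximal torus $T$ whose Weyl group lifts to $N(\Z)/T(\Z)$, where $N$ is the normalizer of $T$. The model can be chosen to be a group in the Tits category, and it comes from a linear representation if the generic fibre is connected.

For split reductive groups, the existence of some model is due to Lorscheid and Reineke. We show that \textit{(a)} every faithful representation defines a model in a suitable basis; \textit{(b)} the parabolic submonoids of these models have unipotent radicals; and \textit{(c)} there is a canonical model. We also classify the cancellative homogeneous models that are groups.
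\end{abstract}

\begin{footnotesize}\tableofcontents\end{footnotesize}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In 1956, Tits suggested that the Weyl group $W$ of a Chevalley group is what remains of this group over a field of characteristic one (see \cite{Tits56}). Taken literally, the formula $G(\Fun)=W$ would lift $W$ to the normalizer of a maximal torus, and this fails already for $\SL_2$. There are several ways around the difficulty. Connes and Consani work over $\Funsq$ and recover the extended Weyl group (see \cite{CC}), Lorscheid uses two classes of morphisms in \cite{L0}, and Deitmar models the classical groups by congruence schemes (see \cite{Deitmar}).

Our starting point is Lorscheid's paper \cite{L2}. It introduces the Tits category $\TSch$ of blue schemes, and defines a \emph{Tits-Weyl model} of an affine smooth group scheme $\cG$ as a monoid in $\TSch$ that recovers both $\cG$ and its Weyl group. Its main result is that particular representations of the classical groups and of the adjoint groups define such models. An unpublished idea of Reineke extends the existence of a model to all split reductive groups, as reported in \cite[Thm.\ 2.5]{L3} and \cite[Thm.\ 3.8]{L4}. Parabolic and Levi subgroups are covered as well, but unipotent radicals only for $\GL_n$. To our knowledge, these are the strongest earlier results. In this paper, we solve the existence problem for all group schemes to which the definition applies.

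\subsubsection*{A first heuristic}

A point of the standard model of $\SL_2$ records which entries of a matrix $\tinymat abcd$ vanish. The smallest sets of matrices with a given pattern of zeros are the two cosets of the diagonal torus $T$ in its normalizer $N$, and they form the Weyl group. In a group that is not reductive, $N/T$ can have positive dimension. A model then has to single out one coset of $T$ for each element of $W$, compatibly with multiplication. This turns out to be the only obstruction.

A second observation explains why we obtain groups rather than monoids. If we add $-b$ and $-c$ to the coordinates of $\SL_2$, then the zero patterns do not change, but the formula for the inverse matrix no longer needs a subtraction.

\subsubsection*{Results and applications}

\begin{center}\textit{A necessary and sufficient condition}\end{center}
The main result is Theorem \ref{thm:main}: \emph{an affine smooth group scheme $\cG$ of finite type over $\Z$ has a Tits-Weyl model if and only if it has a maximal torus $T$ such that $N(\Z)/T(\Z)\to W$ has a homomorphic section.} In this case, there is a model of finite type that is a group in $\TSch$. If $\cG_\Q$ is connected, the condition says that a finite subgroup of $N(\Z)$ maps onto $W$, and the model can be defined by a linear representation. The condition holds for all unipotent groups, for all groups with a Levi decomposition whose Levi factor is split, and for all smooth closed subgroups of maximal rank of split reductive groups. It fails for a group with connected fibres that we describe in Appendix \ref{app:counter}.

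\begin{center}\textit{All faithful representations}\end{center}
\emph{Every faithful representation $V$ of a split reductive group has a weight basis that defines a Tits-Weyl model, and every weight basis does so if $V_\Q$ is irreducible} (Theorem \ref{thm:reps}). For reducible $V$, the choice of basis matters (Appendix \ref{app:basis}). In all these models, every parabolic submonoid has a unipotent radical (Theorem \ref{thm:unipotent}), which answers the question in \cite[Rem.\ 5.4]{L2} for them.

\begin{center}\textit{The canonical model}\end{center}
A model of a split reductive group is \emph{homogeneous} if it is affine and its coordinates are eigenfunctions for $T\times T$. This holds for all models that come from weight bases. Theorem \ref{thm:canonical} shows that \emph{there is an initial homogeneous model, and that the cancellative homogeneous models that are groups correspond bijectively to the subgroups of $N(\Z)$ that meet $T(\Z)$ trivially}. The first statement provides the canonical model asked for in the introduction of \cite{L2}.

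\subsubsection*{Remarks and open problems}

Two points concerning the definitions should be noted. First, the Weyl group scheme is treated as finite and constant in \cite[Section 3.3]{L2}. For a general smooth group it is only quasi-finite, so we regard its finiteness as part of the definition of a Tits-Weyl model. Second, in Section \ref{sec:reps} we impose on the matrix entries only those additive relations that are compatible with matrix multiplication over semirings. This gives the model of \cite{L2} whenever the descent argument of that paper applies (see Remark \ref{rem:canc}). The second point does not affect Theorems \ref{thm:main} and \ref{thm:canonical}.

The description of points of minimal rank by the two-sided action of $T$ is taken from \cite{L2}. Lifts of the Weyl group appear in \cite{L0}, in a different category. We have not seen Reineke's argument, which may overlap with Theorem \ref{thm:reps} for particular representations. We leave two problems open.
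\begin{itemize}
\item If $\cG_\Q$ is disconnected, our models come from embeddings into affine space. We do not know whether a linear representation always suffices.
\item We do not classify the Tits-Weyl models that are merely monoids.
\end{itemize}

\subsubsection*{Content overview}

Section \ref{sec:background} collects the background. Section \ref{sec:adapted} gives a criterion for a blueprint to define a Tits-Weyl model. Section \ref{sec:existence} proves the main result. Section \ref{sec:reps} treats representations of Chevalley groups, and Section \ref{sec:canonical} treats the canonical model. The appendix contains three examples.

\section{Background}\label{sec:background}

\subsection{Notations and conventions}

We use the language of \cite{L1} and \cite{L2}. Blueprints are proper and have a zero, and semirings are commutative. A blueprint $B$ has a semiring $B^+$ and a ring $B^+_\Z$. A cancellative blueprint is the same as a multiplicative submonoid $B\ni0$ of a ring $R$ that spans $R$, with all additive relations that hold in $R$. This includes cancellative semirings.

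\begin{lemma}\label{lem:sections}
Let $B$ be a cancellative blueprint with ring $R$. Its prime ideals are the sets $B\cap P$ for $P\in\Spec R$. The global sections of $\Spec B$ are the $f\in R$ such that for every $P\in\Spec R$, there is a $b\in B-P$ with $bf\in B$. In particular, an element of $B\cap R^\times$ is an invertible global section.
\end{lemma}

\begin{proof}
By the definition of an ideal, a prime $\fp$ of $B$ satisfies $\fp R\cap B=\fp$. So $\fp R$ lies in a prime of $R$ that avoids $B-\fp$. This proves the first claim. A global section is locally a fraction, and these fractions glue to an element $f$ of $R$. The stalk $B_\fp$ embeds into $(B-\fp)^{-1}R$, and all primes of this ring lie over generizations of $\fp$. Hence the germ of the section at $\fp$ is the image of $f$. The remaining claims follow.
\end{proof}

\subsection{The Tits category}

We recall the definitions of \cite[Sections 2 and 3]{L2}. Let $x$ be a point of a blue scheme $G$, let $\bar x$ be its reduced closure, and put $Y_x=\bar x^+_\Z$. If $G=\Spec B$ and $R=B^+_\Z$, then $\bar x=\Spec B/x$ and $Y_x=\Spec R/xR$. In this case $\bar x_\inv$ is the spectrum of the cancellative blueprint formed by the images of $\pm B$ in $R/xR$.

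The point $x$ is \emph{pseudo-Hopf} if its residue field maps to fields of almost all prime characteristics, $\bar x$ is affine, $Y_x$ is flat, and the invertible global sections of $\bar x_\inv$ generate the ring $\Z[Y_x]$. Its \emph{rank} is $\dim Y_{x,\Q}$. The set $\cZ(G)$ consists of the pseudo-Hopf points whose rank is minimal among the pseudo-Hopf points of their connected component.

The \emph{inverse closure} of a blueprint $A$ consists of those elements of $\pm A$ in $A^+_\Z$ that are sums of elements of $A$. Let $\kappa_x$ be the blue field formed by $0$ and the invertible global sections of the spectrum of the inverse closure of $\Gamma\bar x$. The \emph{rank space} is $G^\rk=\coprod_{x\in\cZ(G)}\Spec\kappa_x$. Its base extension is $\coprod Y_x$, which maps to $G^+_\Z$.

A \emph{Tits morphism} is a pair of a morphism of rank spaces and a morphism of semiring schemes whose base extensions are compatible with these maps. A \emph{Tits monoid} is thus given by compatible monoid laws on $G^\rk$ and $G^+$. This uses that rank spaces commute with products, which we will check directly for the models that we construct. We write $G^\cT(\Fun)$ for the Tits morphisms $\Spec\Fun\to G$.

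Suppose that $G$ is a Tits monoid with $G^+_\Z=\cG$. The \emph{Weyl kernel} $\mathfrak e$ is the identity component of $G^\rk$. The ring of $\mathfrak e^+_\Z$ is flat and spanned by group-like elements, so $\mathfrak e^+_\Z$ is diagonalizable (cf.\ \cite[Lemmas 3.11 and 3.12]{L2}). Its largest subtorus $T$ is the \emph{canonical torus}. Then $G$ is a \emph{Tits-Weyl model} of $\cG$ if $T$ is maximal in all geometric fibres of $\cG$ and $G^{\rk,+}_\Z/\mathfrak e^+_\Z\to N(T)/C(T)$ is an isomorphism of finite group schemes.

\subsection{Tori and their normalizers}

From now on, $\cG$ is an affine smooth group scheme of finite type over $\Z$ and $R=\Z[\cG]$. A maximal torus $T$ of $\cG$ is split. Let $X$ be its character lattice and $r$ its rank. The centralizer $C$ and the normalizer $N$ of $T$ are closed and smooth (see \cite[Sections 2.1 and 2.2]{Conrad}). For $w\in\Aut X$, let $N_w$ be the open and closed subscheme of $N$ that acts on $X$ by $w$. The $w$ with $N_w\neq\emptyset$ form the finite group $W=N(\Qbar)/C(\Qbar)$. The quotient $N/C$ is open in the constant group scheme $W_\Z$, and equals it if it is finite.

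The action of $T\times T$ grades $R$. We call $f\in R$ \emph{homogeneous of degree $(\lambda,\mu)$} if $f(sgt)=\lambda(s)f(g)\mu(t)$. The ideal of a closed subscheme that is stable under $T\times T$ is graded, and homogeneous functions on it have homogeneous lifts to $R$.

\begin{df}
A \emph{monomial subgroup} is a closed subgroup $M=\coprod_{w\in W}M_w$ of $N$ with $M_w=n_wT$ for some $n_w\in N_w(\Z)$. A \emph{partial lift} is a subgroup $\Theta$ of $M(\Z)$ with $\Theta\cap T(\Z)=1$.
\end{df}

Monomial subgroups correspond to homomorphic sections of $N(\Z)/T(\Z)\to W$. We identify $\Z[M_w]$ with the group ring $\Z[X]$ by $e^\chi(n_wt)=\chi(t)$. Its units are the $\pm e^\chi$, and homogeneous functions restrict to integer multiples of the $e^\chi$.

Let $U$ be the unipotent radical of $C_\Q$. Let $C^\circ$ be the connected component of $C$ that contains $T$. Since $C$ is smooth, $C^\circ$ is the closure of the identity component of $C_\Q$.

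\begin{lemma}\label{lem:retraction}
There is a morphism $\pi:C_\Q\to T_\Q$ with $\pi(ctu)=\pi(c)t$ for $t\in T$ and $u\in U$, whose restriction to $C^\circ_\Q$ extends to a homomorphism $C^\circ\to T$ that is the identity on $T$.
\end{lemma}

\begin{proof}
Since $T$ is maximal, $C^\circ_\Q=T_\Q\times U$. So $C_\Q/U$ is a $T$-torsor over a finite \'etale $\Q$-scheme, and it is trivial by Hilbert's Theorem 90. A trivialization that is the obvious one on the identity component defines $\pi$.

For $\chi\in X$, the function $f=\chi\circ\pi$ on $C^\circ_\Q$ is group-like. Evaluation at $1$ shows that $\Q f\cap\Z[C^\circ]=\Z cf$ for an integer $c>0$. This submodule is saturated, so $\Z[C^\circ]^{\otimes2}$ meets $\Q(f\otimes f)$ in $\Z c^2(f\otimes f)$. It contains $\Delta(cf)=c(f\otimes f)$, whence $c=1$.
\end{proof}

Given $M$, we extend $\pi$ to a retraction $N_\Q\to M_\Q$ by $\pi(n_wc)=n_w\pi(c)$. It is $T\times T$-equivariant, and it is defined over $\Z$ on the open and closed subscheme $N^\circ=\coprod n_wC^\circ$ of $N$.

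\section{Adapted blueprints}\label{sec:adapted}

In this section, we fix a monomial subgroup $M$. A blueprint $B$ with $B^+_\Z=R$ is \emph{homogeneous} if its elements have homogeneous images in $R$. We do not assume that $B$ is cancellative. For a point $z$ of $\cG$ with values in a field, let $\fp(z)=\{a\in B\mid a(z)=0\}$ and $Y(z)=Y_{\fp(z)}$. We write $\fp_w=\fp(n_w)$, where $n_w$ is regarded as a $\Q$-point, and $A_w$ for the image of $B$ in $\Z[M_w]$.

\subsection{The pseudo-Hopf points}

\begin{df}
A finitely generated homogeneous blueprint $B$ is \emph{adapted to $M$} if the following holds for all $w\in W$.
\begin{itemize}
\item[(A1)] $Y(n_w)=M_w$.
\item[(A2)] The $\chi$ with $e^\chi\in\pm A_w$ generate the group $X$.
\item[(A3)] Every $z\in N_w(\Qbar)$ satisfies one of the following:
\begin{itemize}
\item[(a)] there is a $z'\in M_w(\Qbar)$ with $a(z)=a(z')$ for all $a\in B-\fp_w$;
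\item[(b)] $Y(z)$ has an open and closed subscheme that is killed by $2$ and meets $M$.
\end{itemize}
\end{itemize}
\end{df}

In case (a) we have $\fp(z)\subset\fp_w$ and thus $M_w\subset Y(z)$. So in both cases $Y(z)$ contains a point of $M$ of characteristic $2$. Since $Y(z_1,z_2)=Y(z_1)\times Y(z_2)$, it follows that $B_1\otimes_\Fun B_2$ is adapted to $M_1\times M_2$ if each $B_i$ is adapted to $M_i$.

\begin{lemma}\label{lem:points}
If $B$ is adapted to $M$, then $\cZ(\Spec B)=\{\fp_w\mid w\in W\}$.
\end{lemma}

\begin{proof}
The point $\fp_w$ is pseudo-Hopf of rank $r$. Indeed, $Y_{\fp_w}=M_w$ is flat, and its ring is generated by invertible sections by (A2) and Lemma \ref{lem:sections}. Moreover, for almost all primes $p$, the same generators of $B$ vanish at $n_w$ and at its reduction modulo $p$.

Let $x$ be any pseudo-Hopf point. The locally closed subset of $\cG$ on which $\fp(z)=x$ has points of infinitely many characteristics. By Chevalley's theorem, it contains a point $z\in\cG(\Qbar)$. By homogeneity, $Y_x$ contains $TzT$, so $x$ has rank at least $r$. Suppose that the rank is $r$. Then the irreducible set $TzT$ has the same dimension as its closed subsets $Tz$ and $zT$. Hence $Tz=zT$ and $z\in N_w(\Qbar)$ for some $w$.

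Case (b) of (A3) cannot occur since $Y_x$ is flat. Let $z'$ be as in case (a), and let $f$ be an invertible global section of $\bar x_\inv$. By Lemma \ref{lem:sections}, there are $a,b\in B$ with $bf=\pm a$ on $Y_x$ and $b(z')\neq0$. Then $a(z')\ne0$ as well, so $a,b\notin\fp_w$ and $f(z)=f(z')$. These $f$ generate $\Z[Y_x]$. Therefore $z=z'$ and $x=\fp_w$.

It remains to see that the connected component of an arbitrary pseudo-Hopf point $x$ contains some $\fp_w$. The point $x$ lies in the image of a connected component of $\cG_{\Qbar}$. By the conjugacy of maximal tori, this component contains a point $z$ of $N$. Since $Y(z)$ meets $M$, the closure of $\fp(z)$ meets the closure of some $\fp_w$.
\end{proof}

\subsection{The monoid law}

\begin{lemma}\label{lem:sign}
Let $B$ be homogeneous and $w\in W$. Either $-1$ is a sum of elements of $A_w$, or there is a unique $n\in M_w(\Z)$ at which all elements of $B$ are non-negative.
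\end{lemma}

\begin{proof}
The monoid $A_w$ spans $\Z[X]$, so it contains a non-zero multiple of every $e^\chi$. Suppose it contains multiples of some $e^\chi$ with opposite signs. Multiplying by a multiple of $e^{-\chi}$ shows that $A_w$ contains a negative integer, and then $-1$ is a sum. Otherwise the signs define a homomorphism $X\to\{\pm1\}$, that is, an element $t$ of $T(\Z)$. Then $n=n_wt$ is the unique point with the stated property.
\end{proof}

Let $\Theta_B$ be the set of $n\in M(\Z)$ at which all elements of $B$ are non-negative. We choose $n_w\in\Theta_B$ whenever this is possible.

\begin{prop}\label{prop:criterion}
Let $B$ be adapted to $M$. Suppose that the comultiplication and the counit of $R$ come from a bialgebra structure on $B^+$ over $\N$. Then $G=\Spec B$ is a Tits-Weyl model of $\cG$ with canonical torus $T$. The set $\Theta_B$ is a partial lift and equals $G^\cT(\Fun)$. The rank space is the group $\coprod\Spec\kappa_w$, where
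\[
\kappa_w=\Fun[X]\quad\text{if }n_w\in\Theta_B,\qquad \kappa_w=\Funsq[X]\quad\text{otherwise}.
\]
If $B^+$ has an antipode, then $G$ is a group in $\TSch$.
\end{prop}

\begin{proof}
The set $\Theta_B$ is a submonoid of the finite group $M(\Z)$ and thus a subgroup. It is a partial lift by Lemma \ref{lem:sign}.

Let $x=\fp_w$ and $\kappa_w=\kappa_x$. The inverse closure of $\Gamma\bar x$ is a cancellative blueprint with ring $\Z[M_w]$ that contains $A_w$. So $\kappa_w^\times$ is a subgroup of $\{\pm e^\chi\}$, and it maps onto $X$ by (A2) and Lemma \ref{lem:sections}. If $n_w\notin\Theta_B$, then the inverse closure contains $-1$ by Lemma \ref{lem:sign}, and $\kappa_w=\Funsq[X]$. If $n_w\in\Theta_B$, then evaluation at $n_w$ is a morphism to the semifield $\Q_{\geq0}$. It extends to global sections and to inverse closures. Hence all elements of $\kappa_w^\times$ are positive at $n_w$, and $\kappa_w=\Fun[X]$.

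The same computation applies to the tensor powers of $B$, which are adapted as well. Thus $(G^k)^\rk=(G^\rk)^k$ for all $k$.

The multiplication $M_v\times M_w\to M_{vw}$ pulls units back to units. If $n_v$ or $n_w$ is not in $\Theta_B$, then $\kappa_v\otimes_\Fun\kappa_w$ contains all units of $\Z[M_v\times M_w]$. If both are in $\Theta_B$, then $n_{vw}=n_vn_w$, and $e^\chi$ pulls back to $e^{w^{-1}\chi}\otimes e^\chi$. In either case, we obtain a morphism $\kappa_{vw}\to\kappa_v\otimes_\Fun\kappa_w$. The identity and the inversion descend for the same reason. The group axioms hold because all these blue fields embed into their rings.

So $G^\rk$ is a group with base extension $M$. Together with the monoid law of $G^+=\Spec B^+$, it makes $G$ a Tits monoid, and a group if $B^+$ has an antipode. The Weyl kernel extends to $T$, and $M/T=N/C=W_\Z$. Finally, $\kappa_w$ has a morphism to $\Fun$ only if $n_w\in\Theta_B$. This morphism is the evaluation at $n_w$, which also defines $B^+\to\N$. Thus $G^\cT(\Fun)=\Theta_B$.
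\end{proof}

\section{Tits-Weyl models of smooth group schemes}\label{sec:existence}

\subsection{The obstruction}

\begin{prop}\label{prop:necessary}
Let $G$ be a Tits-Weyl model of $\cG$ with canonical torus $T$. Then $\mathfrak e^+_\Z=T$, and $G^{\rk,+}_\Z$ maps isomorphically onto a monomial subgroup.
\end{prop}

\begin{proof}
We have $\mathfrak e^+_\Z=T\times D$ with a finite diagonalizable group $D$. If $D\neq1$, then it contains $\mu_p$ for some prime $p$. Over $\overline\F_p$, the group $\mu_p$ is connected, so it lies in the identity component of $C$. This component is the product of $T$ and a unipotent group, because $T$ is maximal in the fibre at $p$. A homomorphism from $\mu_p$ to a unipotent group is trivial. So $\mu_p\subset T$ over $\overline\F_p$, which is a contradiction. Thus $D=1$.

Now $G^{\rk,+}_\Z/T=W_\Z$. The fibre of $G^{\rk,+}_\Z$ over $w$ is a $T$-torsor over $\Z$, and is therefore trivial. It maps isomorphically onto a coset $n_wT$ in $N_w$, and these cosets form a subgroup.
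\end{proof}

\subsection{The models $G_\Theta$}

Fix a monomial subgroup $M$ and a partial lift $\Theta$, and choose $n_w\in\Theta$ whenever this is possible. We define the semiring
\[
S_\Theta\ =\ \{\,f\in R\mid f|_{M_w}\in\N[X]\text{ for all $w$ with }n_w\in\Theta\,\}.
\]

\begin{lemma}\label{lem:hopf}
The tensor powers of $S_\Theta$ over $\N$ are cancellative, and the Hopf algebra structure of $R$ restricts to $S_\Theta$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $\Theta T$. The ring $R/I$ is free on the functions $e^\chi$ on the cosets of $T$. Lifting this basis gives $R=I\oplus\Z^{(E)}$ and $S_\Theta=I\oplus\N^{(E)}$ for some set $E$. Since $I\otimes_\N I=I\otimes_\Z I$, the $k$-th tensor power of $S_\Theta$ embeds into $R^{\otimes k}$. Its image consists of the functions that have non-negative coefficients on every component of $(\Theta T)^k$. For $\theta,\theta'\in\Theta$, we have
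\[
(\theta t)(\theta't')=\theta\theta'\cdot(\theta'^{-1}t\theta')t'\qquad\text{and}\qquad(\theta t)^{-1}=\theta^{-1}\cdot\theta t^{-1}\theta^{-1}.
\]
So the comultiplication and the antipode preserve this condition. Finally, $f(1)\in\N$ for $f\in S_\Theta$.
\end{proof}

\begin{prop}\label{prop:construction}
There is a cancellative blueprint $B$ that is adapted to $M$ and satisfies $B^+=S_\Theta$. Its spectrum $G_\Theta$ is a Tits-Weyl model of $\cG$ and a group in $\TSch$, and $G_\Theta^\cT(\Fun)=\Theta$.
\end{prop}

\begin{proof}
Put $\Lambda_w=\{e^\chi\}$ if $n_w\in\Theta$ and $\Lambda_w=\{\pm e^\chi\}$ otherwise. Let $E_w\ni1$ be a finite set that generates $\Lambda_w$ as a monoid. We choose three kinds of homogeneous elements of $R$.
\begin{enumerate}
\item For $w\in W$ and $\lambda\in E_w$, an element $u_{w,\lambda}$ that equals $\lambda\circ\pi$ on $n_wC^\circ$, equals $k\cdot\lambda\circ\pi$ on the rest of $N_w$, and vanishes on $N-N_w$. Here $k$ is a positive integer that clears all denominators.
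\item An element $h$ that equals $2$ on $N^\circ$ and $0$ on $N-N^\circ$.
\item A finite subset of the ideal of $M$ that is closed under negation and contains generators of the ideals of $M$ and of $N$.
\end{enumerate}
The elements (i) generate $\Z[M]$. So after enlarging (iii), we can assume that all these elements together generate the ring $R$. Let $B$ be the monoid with zero that they generate. Then $B^+$ contains the ideal of $M$, and its image in $\Z[M]=\prod\Z[M_w]$ is the product of the $\N$-spans of the $\Lambda_w$. Hence $B^+=S_\Theta$ and $\Theta_B=\Theta$.

The elements (iii) and the $u_{v,1}$ with $v\neq w$ cut out $M_w$, which gives (A1). Condition (A2) is clear. An element of $B-\fp_w$ is a monomial in $h$ and the $u_{w,\lambda}$. So a point $z$ of $n_wC^\circ$ satisfies (A3)(a) with $z'=\pi(z)$.

Let $z\in N_w(\Qbar)$ lie outside $N^\circ$. Then $Y(z)\subset N$ by (iii). The open and closed subscheme $Y(z)\cap N^\circ$ is killed by $2$ since $h(z)=0$. No $u_{w,\lambda}$ vanishes at $z$, and all other generators vanish on $M_w\otimes\F_2$. So this subscheme contains $M_w\otimes\F_2$, and (A3)(b) holds.

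The remaining claims follow from Lemma \ref{lem:hopf} and Proposition \ref{prop:criterion}.
\end{proof}

The semiring scheme and the rank space of $G_\Theta$ depend only on $M$ and $\Theta$. So $G_\Theta$ is independent of all other choices as a group in $\TSch$. We write $G_1$ and $S_1$ when $\Theta$ is trivial.

\subsection{Linear representations}

A \emph{representation} is a comodule over $R$ that is free of finite rank over $\Z$. It is \emph{faithful} if $\cG\to\GL(V)$ is a closed immersion. We use three standard facts: faithful representations exist, every finite subset of a comodule lies in a finitely generated subcomodule, and every representation of $\cG_\Q$ contains a $\cG$-stable lattice (cf.\ \cite{Serre}).

In a basis of weight vectors with weights $\lambda_i$, the matrix entry $x_{ij}$ is homogeneous of degree $(\lambda_i,\lambda_j)$. As in \cite[Section 4]{L2}, the \emph{$\Fun$-model} of a faithful representation with a basis is the spectrum of the cancellative blueprint generated by the $x_{ij}$ and $\det^{-1}$.

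\begin{lemma}\label{lem:matrix}
Let $V$ be a faithful representation of rank $n$ with a weight basis.
\begin{enumerate}
\item The $x_{ij}$ with $\lambda_i\neq w\lambda_j$ cut out $N_w$.
\item Suppose that the off-diagonal entries generate the ideal of $T$. Take $n+1$ copies of $V$, and change the sign of the $i$-th basis vector in the $i$-th copy for $i=1,\dotsc,n$. Then the entries and the inverse determinant of $V^{\oplus(n+1)}$ generate the semiring $S_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i). These entries vanish at a point $g$ if and only if $g$ maps each weight space $V_\mu$ into $V_{w\mu}$. Since $V$ is faithful, this means that $g$ normalizes $T$ and acts on $X$ by $w$.

We prove (ii). The generators are the $x_{ii}$, the $\pm x_{ij}$ with $i\neq j$, and $\det^{-(n+1)}$. They generate $R$ as a ring, so the semiring that they generate contains the ideal of $T$. The $\lambda_i$ generate $X$ as a group. Together with $-(n+1)\sum\lambda_i$, they generate it as a monoid. So the image of the semiring in $\Z[T]$ is $\N[X]$.
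\end{proof}

\begin{prop}\label{prop:linear}
Suppose that $\cG_\Q$ is connected and that $M$ is a monomial subgroup. Then $\cG$ has a faithful representation with a weight basis whose $\Fun$-model is a Tits-Weyl model isomorphic to $G_1$.
\end{prop}

\begin{proof}
Here $C_\Q$ is connected, so $N=N^\circ$ and $\pi:N\to M$ is defined over $\Z$. Call a homogeneous $f\in R$ \emph{rigid} if $f=f\circ\pi$ on $N$. Equivalently, $f$ is invariant under $U$ on $N_\Q$. We construct a representation in which every entry is rigid or vanishes on $M$.

\smallskip\noindent\emph{Step 1: rigid functions.}
Let $R'\subset R$ be the graded subring of functions that are invariant under the unipotent radical of $\cG_\Q$. This radical contains $U$, because $T$ is its own centralizer in the reductive quotient. So the homogeneous elements of $R'$ are rigid.

For $\mu\in X$, let $L_\mu$ be a $\cG$-stable lattice in the irreducible representation of the split reductive quotient of $\cG_\Q$ with extremal weight $\mu$. Its entries lie in $R'$, and its weight spaces for $W\mu$ have rank one. The entry of degree $(w\mu,\mu)$ restricts to $\pm e^\mu$ on $M_w$. If $\mu$ has trivial stabilizer in $W$, then this entry vanishes on the other components of $M$. Every character is a sum of two such $\mu$. Hence $R'\to\Z[M]$ is surjective.

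\smallskip\noindent\emph{Step 2: rigid diagonal entries.}
Let $V$ be faithful of rank $n$. The socle filtration of $V_\Q$ for $U$ is stable under $N_\Q$, and $U$ acts trivially on its quotients. Choose a weight basis of $V$ that is compatible with the induced filtration by saturated sublattices. Then the diagonal entries of the matrix $x=(x_{ij})$ are rigid.

By Step 1, there is a matrix $\xi$ over $R'$ that equals $x$ on $M$ and whose entries are homogeneous of the same degrees as those of $x$. Let $\delta$ be the diagonal part of $\xi$, and put
\[
y=\begin{pmatrix}\delta&\xi-\delta\\0&\xi\end{pmatrix}.
\]
We use the weights $\lambda_i$ of $V\oplus V$ for its rows and columns. Note that $y(1)$ is the identity matrix.

\smallskip\noindent\emph{Step 3: $y$ is a corner of a representation.}
Let $\cG$ act on $(R')^{2n}$ by right translation. The columns $y_j$ of $y$ are weight vectors of weight $\lambda_j$, and they lie in a subrepresentation $V'$ of finite rank. For $v\in V'$, let $f_i(v)$ be the value at $1$ of the $i$-th coordinate of the component of $v$ of weight $\lambda_i$. A homogeneous function of degree $(\lambda,\mu)$ vanishes at $1$ unless $\lambda=\mu$. Hence $f_i(g\cdot y_j)=y_{ij}(g)$.

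In particular, the $f_i$ are dual to the $y_j$. So the $y_j$ and a weight basis of $\bigcap\ker f_i$ form a weight basis of $V'$. The matrix of $V'$ in this basis has entries in $R'$, and its upper left corner is $y$.

\smallskip\noindent\emph{Step 4: a change of basis.}
The upper left $3n\times3n$ corner of $V\oplus V'$ is the block diagonal matrix with blocks $x$ and $y$. We conjugate by the following block matrix $Q$, leaving the remaining basis vectors unchanged:
\[
Q=\begin{pmatrix}1&1&0\\1&0&1\\0&-1&0\end{pmatrix},\qquad
Q\begin{pmatrix}x&0\\0&y\end{pmatrix}Q^{-1}=
\begin{pmatrix}x-\xi+\delta&\xi-\delta&x-\xi\\x-\xi&\xi&x-\xi\\\xi-\delta&\delta-\xi&\xi\end{pmatrix}.
\]
The matrix $Q$ is unimodular and preserves weights. The entries of $x-\xi$ vanish on $M$. So do the off-diagonal entries of $x-\xi+\delta$, while its diagonal entries are the rigid functions $x_{ii}$. All other entries of $V\oplus V'$ in the new basis lie in $R'$.

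\smallskip\noindent\emph{Step 5: conclusion.}
Add the lattices $L_\mu$ for a finite set of generators $\mu$ of $X$. The resulting $\Fun$-model satisfies (A2). Each generator is rigid or vanishes on $M$; the inverse determinant lies in $R'$ and is rigid. So (A3)(a) holds with $z'=\pi(z)$.

By Lemma \ref{lem:matrix}(i), we have $Y(n_w)\subset N_w$. On $N_w$ we have $\xi=\xi\circ\pi=x\circ\pi$. So a point $g$ of $Y(n_w)$ satisfies $x(g)=\xi(g)=x(\pi(g))$. Since $V$ is faithful, $g=\pi(g)$. This proves (A1).

For $w=1$, condition (A1) says that the off-diagonal entries generate the ideal of $T$. We pass to the multiple described in Lemma \ref{lem:matrix}(ii). It is still adapted, and its semiring is $S_1$. The claim follows from Lemma \ref{lem:hopf} and Proposition \ref{prop:criterion}.
\end{proof}

\subsection{The existence theorem}

\begin{thm}\label{thm:main}
Let $\cG$ be an affine smooth group scheme of finite type over $\Z$. Then the following are equivalent.
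\begin{enumerate}
\item $\cG$ has a Tits-Weyl model.
\item $\cG$ has a maximal torus $T$ such that $N(\Z)/T(\Z)\to W$ has a homomorphic section.
\item $\cG$ has an affine cancellative Tits-Weyl model of finite type that is a group in $\TSch$.
\end{enumerate}
If $\cG_\Q$ is connected, then they are also equivalent to each of the following.
\begin{enumerate}\setcounter{enumi}{3}
\item $\cG$ has a maximal torus such that a finite subgroup of $N(\Z)$ maps onto $W$.
\item $\cG$ has a faithful representation with a weight basis whose $\Fun$-model is a Tits-Weyl model and a group in $\TSch$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{prop:necessary} shows that (i) implies (ii). Propositions \ref{prop:construction} and \ref{prop:linear} show that (ii) implies (iii) and, for connected $\cG_\Q$, also (v). Both (iii) and (v) imply (i).

Since $M(\Z)$ is finite, (ii) implies (iv). If $\cG_\Q$ is connected, then $C(\Z)/T(\Z)$ embeds into the torsion-free group $U(\Q)$. So the image in $N(\Z)/T(\Z)$ of a finite group as in (iv) maps isomorphically onto $W$, which gives (ii).
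\end{proof}

\begin{cor}
The following group schemes have a Tits-Weyl model that is a group in $\TSch$.
\begin{enumerate}
\item Smooth closed subgroups of a split reductive group that contain a maximal torus and have finite Weyl group scheme. This includes the split reductive groups and their parabolic subgroups.
\item Semidirect products $\cU\rtimes\cH$, where $\cU$ is affine and smooth of finite type with unipotent fibres and $\cH$ is split reductive or trivial.
\item Affine smooth groups of finite type with a maximal torus and $W=1$. This includes all finite constant groups.
\end{enumerate}
\end{cor}

\begin{proof}
In case (i), we have $C=T$, and $N$ is a union of components of the normalizer in the ambient group; it is a monomial subgroup. Here finiteness is automatic: in a split reductive group, a component $n_wT$ of the normalizer is the closure of its generic fibre, so it lies in the closed subgroup as soon as its generic fibre does. In case (ii), the projection to $\cH$ identifies the two Weyl groups, so the normalizer of $T$ in $\cH$ is a monomial subgroup. In case (iii), take $M=T$.
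\end{proof}

\section{Representations of Chevalley groups}\label{sec:reps}

In this section, $\cG$ is split reductive. Thus $C=T$ and $M=N$, and (A3) holds trivially. We fix a faithful representation $V$ with a weight basis. After adding the summand $\det^{-1}$, we regard $\cG$ as a closed subgroup of some $\SL_n$.

\subsection{The model of a representation}

Let $\cH$ be a closed subgroup of $\SL_n$. Consider pre-additions on $\Fun[x_{ij}]$ that consist of relations valid on $\cH$. We call such a pre-addition \emph{multiplicative} if its solutions in $n\times n$ matrices over every semiring are closed under multiplication. The pre-addition generated by any family of multiplicative ones is multiplicative. So there is a largest one, which we denote by $\cR_\cH$. We put $B_\cH=\Fun[x_{ij}]\sslash\cR_\cH$. By Yoneda's lemma, matrix multiplication makes $B_\cH^+$ a bialgebra over $\N$. We call $\Spec B_\cH$ the \emph{matrix model} of $\cH$.

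\begin{rem}\label{rem:canc}
The $\Fun$-model uses all relations valid on $\cH$. In the proof of \cite[Thm.\ 4.7]{L2}, the monoid law is descended to its semiring $S$ by using that $S\otimes_\N S$ is cancellative. Whenever this holds, the pre-addition of all relations is multiplicative, and the two models coincide. But this property is not automatic: for $S=\N[2x,3x]$, the elements $2x\otimes3x$ and $3x\otimes2x$ are different. The matrix model avoids this issue. In the situation of Theorem \ref{thm:reps}, the two models have the same base extension to $\Z$ and the same rank space in any case, since conditions (A1)--(A3) and the computation of $\kappa_w$ depend only on the images of the generators in $R$.
\end{rem}

\begin{lemma}\label{lem:invariants}
The ring of $B_\cG$ is $R$.
\end{lemma}

\begin{proof}
Let $f$ be a homogeneous polynomial over $\Z$ in the entries of a matrix $y$ such that $f(yg)=f(y)$ for $g\in\cG$. Write $f=f^+-f^-$, where $f^+$ and $f^-$ have non-negative coefficients and no common monomial. Comparing coefficients of the monomials in $y$ in
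\begin{equation}\label{eq:inv}
f^+(yx)+f^-(y)\ \equiv\ f^-(yx)+f^+(y)
\end{equation}
gives relations in the $x_{ij}$ that are valid on $\cG$.

A matrix $g$ over a semiring $K$ satisfies \eqref{eq:inv} if and only if there is a $q\in K[y]$ with
\[
f^\pm(yg)=f^\pm(y)+q(y)\qquad\text{for both signs}.
\]
Indeed, for each monomial choose a sign such that the monomial does not occur in $f^\pm$, and let its coefficient in $q$ be its coefficient in $f^\pm(yg)$. The converse is clear. If $g$ and $g'$ satisfy this condition with $q$ and $q'$, then $gg'$ satisfies it with $q(y)+q'(yg)$. So the relations \eqref{eq:inv} lie in $\cR_\cG$.

Let $g$ be a solution of all these relations over a ring. Taking $f=\det$ gives $g\in\SL_n$, and taking $y=1$ gives $f(g)=f(1)$ for all $f$. The ring $\Z[\SL_n]$ is graded by the degree modulo $n$. Each element of a graded piece is the restriction of a homogeneous polynomial, and restriction is injective on polynomials of a fixed degree. So our polynomials $f$ span $\Z[\SL_n]^\cG$.

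The quotient of a reductive group scheme by a closed reductive subgroup scheme is affine (see \cite[Section 9]{Alper}). Hence $\SL_n/\cG=\Spec\Z[\SL_n]^\cG$. Therefore $g$ maps to the base point of $\SL_n/\cG$, which means that $g\in\cG$.
\end{proof}

\subsection{The choice of a basis}

We call a weight basis \emph{good} if for every $w\in W$, the group $X$ is generated by the weights of those columns of $n_w$ that contain an entry $\pm1$.

\begin{thm}\label{thm:reps}
Let $\cG$ be a split reductive group scheme and $V$ a faithful representation.
\begin{enumerate}
\item For every good basis, the matrix model $G$ is a Tits-Weyl model of $\cG$. The group $G^\cT(\Fun)$ consists of the elements of $N(\Z)$ that act by even permutation matrices.
\item The representation $V$ has a good basis.
\item If $V_\Q$ is irreducible, then every weight basis is good.
\end{enumerate}
\end{thm}

\begin{proof}
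We prove (i). Condition (A1) follows from Lemma \ref{lem:matrix}(i) since $N_w=n_wT$, and (A2) holds because the basis is good. So Lemma \ref{lem:invariants} and Proposition \ref{prop:criterion} apply. A non-negative integral matrix of finite order is a permutation matrix, and its inverse determinant is positive if and only if the permutation is even.

We prove (ii) and (iii). Let $\Sigma$ be the $W$-stable set of characters that occur with multiplicity one in some irreducible subrepresentation of $V_\Q$. We claim that $\Sigma$ generates $X$. The weights of $V$ generate $X$, and $\Sigma$ contains all highest weights. So it suffices to show that each simple root $\alpha$ lies in $\Z\Sigma$.

Since $V$ is faithful, it has a constituent on which the simple factor belonging to $\alpha$ acts non-trivially. Let $\lambda$ be its highest weight and $v$ a highest weight vector. Choose a shortest path $\alpha_1,\dotsc,\alpha_k=\alpha$ in the Dynkin diagram with $\langle\lambda,\alpha_1^\vee\rangle>0$. Then $\langle\lambda,\alpha_i^\vee\rangle=0$ for $i>1$. Put $\mu_j=\lambda-\alpha_1-\dots-\alpha_j$. Since $\langle\mu_{j-1},\alpha_j^\vee\rangle>0$, each $\mu_j$ is a weight of the constituent.

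The weight space of $\mu_j$ is spanned by the vectors obtained from $v$ by applying the lowering operators $F_1,\dotsc,F_j$ once each, in some order. For $i>m+1$, the operator $F_i$ kills $v$ and commutes with $F_1,\dotsc,F_m$. So only $F_j\cdots F_1v$ can be non-zero. Thus $\mu_j\in\Sigma$ for $0\le j\le k$, and $\alpha=\mu_{k-1}-\mu_k\in\Z\Sigma$. This proves the claim.

For each $W$-orbit in $\Sigma$, choose an irreducible $V'\subset V_\Q$ in which this orbit has multiplicity one. For $\mu$ in the orbit, let $v_\mu$ generate $V'_\mu\cap V$. This vector is primitive, so it belongs to a basis of $V_\mu$. Since $n_wv_\mu=\pm v_{w\mu}$, any weight basis that contains all $v_\mu$ is good. If $V_\Q$ is irreducible, then every weight basis contains the $v_\mu$ up to sign.
\end{proof}

\subsection{Unipotent radicals}

\begin{thm}\label{thm:unipotent}
Let $G$ be the matrix model of a good basis. Let $\cP\supset T$ be a parabolic subgroup of $\cG$, with Levi subgroup $\cL\supset T$ and unipotent radical $\cU$. Then the matrix models of $\cP$, $\cL$ and $\cU$ are Tits-Weyl models and closed submonoids of $G$. The model of $\cU$ is a submonoid of that of $\cP$, and it has exactly one pseudo-Hopf point of rank $0$.
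\end{thm}

\begin{proof}
There is a cocharacter $\nu$ of $T$ that defines $\cP$, $\cL$ and $\cU$ (see \cite[Sections 4.1 and 5.2]{Conrad}). Put $m_i=\langle\lambda_i,\nu\rangle$. Inside $\cG$, the group $\cP$ is cut out by $x_{ij}=0$ for $m_i<m_j$, and $\cL$ by $x_{ij}=0$ for $m_i\neq m_j$. The group $\cU$ is cut out by $x_{ij}=\delta_{ij}$ for $m_i\leq m_j$. These three systems of relations are multiplicative. So by Lemma \ref{lem:invariants}, the three matrix models have the correct rings. Moreover $\cR_\cG\subset\cR_\cP$, and $\cR_\cP$ is contained in $\cR_\cL$ and in $\cR_\cU$.

The normalizers of $T$ in $\cP$ and $\cL$ are unions of some of the $N_w$, and (A1) and (A2) are inherited from $G$. For $\cU$, the maximal torus and the monomial subgroup are trivial, and all diagonal entries equal $1$ on $\cU$. Hence (A1) holds, (A2) is empty, and (A3)(a) holds with $z'=1$. Now apply Lemma \ref{lem:points} and Proposition \ref{prop:criterion}. The closed immersions send the points $\fp_w$ to the points $\fp_w$, so they are Tits morphisms by \cite[Prop.\ 2.12]{L2}.
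\end{proof}

\section{The canonical model}\label{sec:canonical}

We keep the assumption that $\cG$ is split reductive. A \emph{homogeneous model} is a Tits-Weyl model $G=\Spec B$ with canonical torus $T$ such that $B$ is homogeneous. We do not require $B$ to be finitely generated.

For such a model, $G^{\rk,+}_\Z=N$ by Proposition \ref{prop:necessary}. For $x\in\cZ(G)$, the scheme $Y_x$ is a single component $N_w$. Otherwise its ring would map onto $\F_2\times\F_2$, which is not generated by its units. Consequently, the ideal of $N_w$ is generated by elements of $B$, and all $e^\chi$ are global sections of $\bar x_\inv$. The group $\kappa_x^\times$ is contained in $\{\pm e^\chi\}$ and maps onto $X$.

\begin{thm}\label{thm:canonical}
Let $\cG$ be a split reductive group scheme with maximal torus $T$.
\begin{enumerate}
\item For every homogeneous model $G$, there is a unique Tits morphism $G_1\to G$ that extends to the identity of $\cG$, and it is a monoid homomorphism. For every faithful representation $V$, the model $G_1$ is isomorphic to the $\Fun$-model of a multiple of $V$ in a suitable basis.
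\item Every cancellative homogeneous model that is a group in $\TSch$ is isomorphic over $\cG$ to $G_\Theta$ for exactly one partial lift $\Theta$.
\item The groups $G^\cT(\Fun)$ of the Tits-Weyl models with canonical torus $T$ are exactly the partial lifts. In particular, there is a model with $G^\cT(\Fun)=W$ if and only if $N(\Z)\to W$ splits.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:hopf}, a Tits morphism from $G_\Theta$ or $G_\Theta\times G_\Theta$ to a homogeneous model is determined by its base extension to $\Z$. So a Tits morphism $G_\Theta\to G$ over the identity of $\cG$ is unique, and it is a homomorphism.

We prove (i). The identity of $G$ shows that $a(1)\in\N$ for $a\in B$. Since $a$ is homogeneous, it lies in $S_1$. It also shows that the blue field of $G$ on $T$ is contained in $\Fun[X]$. On the other components of $N$, the blue fields of $G_1$ contain all units. These inclusions define $G_1\to G$. For the second claim, choose a good basis of $V$ and apply Lemma \ref{lem:matrix}(ii), Lemma \ref{lem:hopf} and Proposition \ref{prop:criterion}.

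We prove (ii). Let $G=\Spec B$ be as stated, and put $S=B^+\subset R$. Then $I=S\cap(-S)$ is a graded ideal of $R$ that vanishes at $1$. If $s,s'\in S$ and $s+s'\in I$, then $s\in I$. In other words, the image $\bar S$ of $S$ in $R/I$ is \emph{zero-sum free}: a sum of non-zero elements is non-zero. Let $\cH=\Spec R/I$, which contains $T$.

\smallskip\noindent\emph{Step 1: $\cH$ is a subgroup.}
The semiring $\bar S\otimes_\N\bar S$ is zero-sum free. To see this, consider the bilinear map to the Boolean semifield that sends $(s,s')$ to $1$ exactly when both are non-zero. Localizations of zero-sum free semirings are zero-sum free. An element of $I$ has an additive inverse in $S$. So its pull-backs to $\Spec(\bar S\otimes_\N\bar S)$ under the group law and to $\Spec\bar S$ under the inversion vanish. After base extension to $\Z$, this says that $I$ is a Hopf ideal.

\smallskip\noindent\emph{Step 2: $\cH_\Q$ has identity component $T_\Q$.}
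Let $O\subset\operatorname{Frac}R$ be the localization of $S$ at the elements that do not vanish at $1$. Let $a\in B$ with $a(1)=0$. Near the identity, the pull-back of $a$ under the group law is a fraction. So
\[
q(g,g')\,a(gg')\ =\ \sum a_i(g)\,b_i(g')
\]
with $a_i,b_i\in S$, $q\in S\otimes_\N S$ and $q(1,1)\neq0$. Since $G$ is a group, the function $g\mapsto b_i(g^{-1})$ lies in $O$. It is invertible in $O$ if $b_i(1)\neq0$.

Putting $g'=g^{-1}$ gives $\sum a_i(g)b_i(g^{-1})=0$. Hence $-a_i\in O$ whenever $b_i(1)\neq0$. Putting $g'=1$ then gives $-a\in O$. Thus $ha\in I$ for some $h\in S$ with $h(1)\neq0$. These elements $a$ generate the ideal of $T$, so $\cH_\Q$ agrees with $T_\Q$ near $1$.

\smallskip\noindent\emph{Step 3: the ideal $I$.}
By Steps 1 and 2, $\cH_\Q$ is the generic fibre of $N'=\coprod_{w\in W'}N_w$ for a subgroup $W'$ of $W$. The ideal of any union of components of $N$ is the product of their comaximal ideals, so it is generated by elements of $B$. If $a\in B$ vanishes on $N'$, then $ma\in I$ for some $m>0$, and thus $a\in I$. Since $N'$ is flat, $I$ is the ideal of $N'$.

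\smallskip\noindent\emph{Step 4: the partial lift.}
Let $w\in W'$. For every point $P$ of $N_w$, there is an $a_P\in B$ that vanishes on $N-N_w$ but not at $P$. If $1+s$ vanished on $N_w$ for some $s\in S$, then $a_P+a_Ps\in I$ and $a_P\in I$, which is absurd. By Lemma \ref{lem:sign}, there is a unique $n_w\in N_w(\Z)$ at which $B$ is non-negative. For $w\notin W'$ there is no such point, since $I$ maps onto $\Z[N_w]$.

The set $\Theta$ of these $n_w$ is the intersection of $G^+(\N)$ with $N(\Z)$. So it is a partial lift, and $S\subset S_\Theta$. The computation in the proof of Proposition \ref{prop:criterion} shows that $G$ and $G_\Theta$ have the same rank space.

\smallskip\noindent\emph{Step 5: the semiring schemes agree.}
Let $f\in S_\Theta$ and $P\in\Spec R$. We find a $b\in S-P$ with $bf\in S$. If $P\notin N'$, any $b\in I-P$ will do. Let $P\in N_w$ with $w\in W'$. By Lemma \ref{lem:sections}, for each $\chi$ there are $a_\chi,b_\chi\in B$ with $b_\chi\notin P$ and $b_\chi e^\chi=\pm a_\chi$ on $N_w$. Evaluation at $n_w$ shows that the sign is $+$. Since $f|_{N_w}\in\N[X]$, there are $b'\in B-P$ and $s\in S$ with $b'f=s$ on $N_w$. Then $a_Pb'f-a_Ps\in I$, so $b=a_Pb'$ works.

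By Lemma \ref{lem:sections}, we have $S\subset S_\Theta\subset\Gamma(\Spec S)$. These inclusions define mutually inverse morphisms between $\Spec S$ and $\Spec S_\Theta$. Thus $G\simeq G_\Theta$. The partial lift is unique because it equals $G^\cT(\Fun)$.

We prove (iii). For any Tits-Weyl model, the homomorphism $G^\cT(\Fun)\to N(\Z)\to W$ is injective by \cite[Thm.\ 3.14]{L2}. So $G^\cT(\Fun)$ is a partial lift. The converse is Proposition \ref{prop:construction}.
\end{proof}

We call $G_1$ the \emph{canonical model} of $(\cG,T)$. As an example of (iii), the permutation matrices yield a model of $\GL_n$ whose $\Fun$-rational Tits points form the full symmetric group.

\appendix
\section{Examples}

\subsection{A connected group without a Tits-Weyl model}\label{app:counter}

Let $L$ be the lattice of $2\times2$ matrices of trace zero, with $\SL_2$ acting by conjugation. Put $E=\tinymat1000$. Then $c(g)=gEg^{-1}-E$ is a $1$-cocycle with values in $L$. Its cup square defines a group law
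\[
(v,g)(v',g')\ =\ \bigl(v+gv'+c(g)\otimes g\,c(g'),\ gg'\bigr)
\]
on the product of the vector group of $L\otimes L$ with $\SL_2$. The resulting group scheme $\cG$ is affine and smooth with connected fibres of dimension $12$. Since $c$ vanishes on diagonal matrices, the $(0,t)$ with $t$ diagonal form a maximal torus. It is normalized by $(0,n)$ for $n=\tinymat01{-1}0$. So the Weyl group scheme is constant of order $2$.

Suppose that $\cG$ has a Tits-Weyl model. By Theorem \ref{thm:main}, some element $(v,g)\in\cG(\Z)$ of finite order inverts a maximal torus. Then $g$ has trace zero, so it is conjugate to $\pm n$ in $\SL_2(\Z)$. We may assume that $g=\pm n$. With $h=\tinymat100{-1}$, we have $c(g)=-h$ and $g\,c(g)=h$. Hence
\[
(v,g)^2=(v',-1)\qquad\text{with}\qquad v'=v+nv-h\otimes h.
\]
The element $n$ fixes $h\otimes h$ and permutes the other standard basis vectors of $L\otimes L$ up to sign. So the coefficient of $h\otimes h$ in $v'$ is odd. Therefore $(v,g)^4=(2v',1)$ has infinite order, which is a contradiction.

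\subsection{A weight basis that does not define a model}\label{app:basis}

Take two copies of the standard representation of $\SL_2$, and change the basis of one weight space by $P=\tinymat2335$. Then $\tinymat abcd$ acts by
\[
\begin{pmatrix}a\cdot1&bP\\cP^{-1}&d\cdot1\end{pmatrix},\qquad\text{where}\quad P^{-1}=\begin{pmatrix}5&-3\\-3&2\end{pmatrix}.
\]
On the anti-diagonal component $N_w=\Spec\Z[t^{\pm1}]$, the non-zero entries are $2t^{\pm1}$, $3t^{\pm1}$ and $5t^{\pm1}$ up to sign. For a product $mt^k$ of such entries, the number of prime factors of $m$, counted with multiplicity, has the parity of $k$. By Lemma \ref{lem:sections}, every invertible section is of the form $\pm t^{2k}$. So $\fp_w$ is not pseudo-Hopf, and the rank space has only one point. Thus Theorem \ref{thm:reps}(iii) fails for reducible representations.

\subsection{Two models of type $A_1$}

The final remark of \cite{L2} asks whether the models of $\PGL_2$ given by conjugation on $2\times2$ matrices and by the adjoint action are isomorphic in $\TSch$. Both bases are good. In the first, $\tinymat0110$ permutes the four matrix units by a product of two transpositions. In the second, every lift of the non-trivial element of $W$ acts by $-1$ on the Cartan subalgebra. By Theorem \ref{thm:reps} and Remark \ref{rem:canc}, the first model has two $\Fun$-rational Tits points and the second has one. So they are not isomorphic.

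\end{document}
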